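\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathsf N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\bpi}{{\bm\pi}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
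\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The order barrier for Runge--Kutta discretizations\\ of Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best dimension dependence that a Runge--Kutta discretization
of Langevin dynamics can achieve for $\pi\propto e^{-V}$ when only
$0\prec\alpha I\preceq\nabla^2V\preceq\beta I$ is assumed. A classical
Nystr\"om step with partial velocity refreshment, which evaluates two gradients
at fixed times, has Wasserstein bias of order $\sqrt d\,h^3$ up to a logarithm.
It reaches $\sqrt\alpha\,W_2\le\varepsilon$ with
$\widetilde O(\kappa^{7/6}d^{1/6}\varepsilon^{-1/3})$ queries, where
$\kappa=\beta/\alpha$. The best previous dimension exponent for a method of this
kind was $1/4$. We then prove that order three is a barrier. Every consistent
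underdamped scheme with a bounded number of stages needs
$\widetilde\Omega(d^{1/6}\varepsilon^{-1/3})$ queries, and every overdamped one
needs $\widetilde\Omega(d^{1/3}\varepsilon^{-2/3})$, the rate of Heun's method.
Both lower bounds also cover randomized quadrature when
$\varepsilon\ge d^{-1/4}$. For Nystr\"om methods with ordered nodes, the barrier
holds for arbitrary step size schedules and is visible in the second moment.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V\in C^2(\R^d)$ satisfy
\begin{equation}\label{eq:hess}
 0\prec\alpha I\preceq\nabla^2V\preceq\beta I ,
\end{equation}
and put $\kappa=\beta/\alpha$ and $\pi\propto e^{-V}$. The task is to draw a
sample whose law $\mu$ obeys
\begin{equation}\label{eq:goal}
 \sqrt\alpha\,W_2(\mu,\pi)\le\varepsilon
\end{equation}
with as few evaluations of $\nabla V$ as possible.

The simplest samplers are numerical integrators for Langevin dynamics. Each step
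evaluates the gradient at a bounded number of points and combines the results
linearly. The textbook analysis of an integrator spends one more derivative of
$V$ for each order of accuracy, and \eqref{eq:hess} leaves none to spare. Chen,
Chewi, Lu, and Zhang \cite{CCLZa} recently showed that this accounting is too
pessimistic. Under \eqref{eq:hess} alone, Heun's method has bias of order
$\sqrt d\,h^{3/2}$, and the underdamped exponential midpoint method has bias of
order $\sqrt d\,h^2$. The resulting costs, $d^{1/3}$ and $d^{1/4}$, are sharp
for those two methods. The randomized midpoint methods they examine cannot go
below $d^{1/3}$.

Much more elaborate algorithms reach $d^{1/6}$ \cite{CCLZb} and even $d^{o(1)}$
\cite{OAI}. This raises the question of where plain integrators stop. Better
quadrature rules might keep lowering the exponent, perhaps to zero, and a better
use of randomness might help after all. We find the exact limit for both
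dynamics.

\subsection{Results and consequences}

\noindent\textbf{Main conclusions.} At bounded condition number and up to
logarithms, we show the following.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Two gradients per step give third order.}
Evaluating the force at times $0$ and $2h/3$ gives complexity
$d^{1/6}\varepsilon^{-1/3}$. The method uses no smoothing, proximal step, or
rejection step. Its bound is at least as good as those of exponential midpoint
and Poisson midpoint in both parameters; those two bounds were incomparable.

\item \textbf{No number of stages gives more.}
The optimal dimension exponent of underdamped Runge--Kutta schemes is $1/6$.
For overdamped schemes it is $1/3$, so Heun's method is optimal. These schemes
are therefore polynomially slower than general first-order algorithms.

\item \textbf{Random quadrature does not lower the exponents.}
The same barriers hold for every rule that draws the coefficients at random,
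provided $\varepsilon\ge d^{-1/4}$. In this range, the lower bound
$d^{1/3}\varepsilon^{-1/3}$ of \cite{CCLZa} for overdamped randomized midpoint
improves to $d^{1/3}\varepsilon^{-2/3}$.
\end{enumerate}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\hline
Method & Upper bound & Lower bound\\
\hline
Overdamped Euler & $d^{1/2}\varepsilon^{-1}$ \cite{PW}
 & $d^{1/2}\varepsilon^{-1}$ \cite{Wib}\\
Heun & $d^{1/3}\varepsilon^{-2/3}$ \cite{CCLZa}
 & $d^{1/3}\varepsilon^{-2/3}$ \cite{CCLZa}\\
Every overdamped scheme & & $\bm{d^{1/3}\varepsilon^{-2/3}}$\\
\hline
Underdamped randomized midpoint & $d^{1/3}\varepsilon^{-2/3}$ \cite{SL}
 & $d^{1/3}\varepsilon^{-1/3}$ \cite{CCLZa}\\
Underdamped Poisson midpoint (small $\varepsilon$)
 & $d^{1/3}\varepsilon^{-1/3}$ \cite{SN}
 & $d^{1/3}\varepsilon^{-1/3}$ \cite{CCLZa}\\
Exponential midpoint & $d^{1/4}\varepsilon^{-1/2}$ \cite{CCLZa}
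 & $d^{1/4}\varepsilon^{-1/2}$ \cite{CCLZa}\\
Two-stage Nystr\"om & $\bm{d^{1/6}\varepsilon^{-1/3}}$
 & $\bm{d^{1/6}\varepsilon^{-1/3}}$\\
Every underdamped scheme & & $\bm{d^{1/6}\varepsilon^{-1/3}}$\\
\hline
\end{tabular}
\caption{Query complexity for \eqref{eq:goal} when $\kappa=O(1)$, up to
logarithms. The bounds in bold are proved here. Schemes are defined in
Section~\ref{sec:class}. When the coefficients are random, the two general lower
bounds require $\varepsilon\ge d^{-1/4}$.}
\label{tab:main}
\end{table}

Table~\ref{tab:main} compares the rates. The precise statements are
Theorems~\ref{thm:upper}, \ref{thm:barrier}, and~\ref{thm:schedule}.

\begin{theorem}[Third-order sampling, informal]
Under \eqref{eq:hess}, the two-stage Nystr\"om sampler started at the minimizer
achieves \eqref{eq:goal} with
$\widetilde O(\kappa^{7/6}d^{1/6}\varepsilon^{-1/3})$ gradient queries.
\end{theorem}

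\begin{theorem}[Order barrier, informal]
Every consistent Runge--Kutta scheme with boundedly many stages and bounded
coefficients needs $\widetilde\Omega(d^{1/6}\varepsilon^{-1/3})$ queries in the
underdamped case, and $\widetilde\Omega(d^{1/3}\varepsilon^{-2/3})$ in the
overdamped case, on some target with $\kappa\le5/3$. The coefficients may be
random if $\varepsilon\ge d^{-1/4}$. For a Nystr\"om tableau with ordered nodes,
the first bound holds for every step size schedule.
\end{theorem}

These results concern integrators. The upper bound is not a record among all
first-order algorithms, and we do not claim that its power of $\kappa$ is
optimal. The lower bounds assume small steps and friction bounded away from
zero.

\subsection{Related work}

\paragraph{Discretizations under Hessian bounds.}
Underdamped Euler was analyzed in \cite{CCBJ}, randomized midpoint in \cite{SL},
and Poisson midpoint in \cite{SN}. The strong order $3/2$ is optimal for
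approximating an underdamped path \cite{CLW}. Pedrotti and Whalley \cite{PW}
used cancellation at stationarity to sharpen the bias of overdamped Euler, and
\cite{CCLZa}, our starting point, carried this to midpoint rules. Analyses of
higher-order integrators that assume further derivatives include
\cite{LWME,FLO}.

\paragraph{General first-order algorithms.}
Smoothed Picard HMC \cite{CCLZb} achieves \eqref{eq:goal} with
$\widetilde O(\kappa^2+\kappa^{7/6}d^{1/6}\varepsilon^{-1/3})$ queries. It
samples a Gaussian convolution of $\pi$, using proximal steps and a growing
number of quadrature nodes, and ends with rejection sampling. Our upper bound
shows that none of these devices is needed for that rate. Subpolynomial
dependence on $d$ was obtained in \cite{OAI} and extended in \cite{Guo}. Zhou and
Suzuki \cite{ZS} proved an $\exp(\Omega(\log^{1/3}d))$ lower bound for all
algorithms.

\paragraph{Techniques.}
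From \cite{CCLZa} we take the interpolation that linearizes a local error and
the bound on the generator at low Hermite degree. Telescoping a weak error goes
back to \cite{TT}. Our integration by parts is a discrete version of the Bismut
formula for kinetic diffusions \cite{GW}; related arguments appear in
\cite{ACZ,YZ}. The smoothing effect of averaging over velocities is classical in
kinetic theory \cite{GLPS}. The passage from $W_1$ to $W_2$ follows Gozlan's
empirical measure argument \cite{Goz}. The lower bounds use the cosine potentials
of \cite{MALA,CCLZa}. The rank obstruction to approximating $1/u$ by a short
exponential sum was used for sampling lower bounds in \cite{ZS}.

\section{Preliminaries}

\subsection{Notation and normalization}

Points of phase space are $z=(x,v)$, and $\bpi=\pi\otimes\cN(0,I)$. We write
$D=(\nabla_x,\nabla_v)$, $g=\nabla V$, and $x_\star$ for the minimizer. The
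position marginal of $\mu$ is $\mu_x$, and $\mu(f)=\int f\,d\mu$. For a kernel
$K$, $\mu K$ and $Kf$ denote its actions on measures and functions.

The Euclidean norm is $|\cdot|$. The norm $\norm{\cdot}_2$ and inner product
$\ip{\cdot}{\cdot}$ are those of $L^2(\bpi)$, with the Hilbert--Schmidt norm for
matrix values. For a matrix, $O(\cdot)$ refers to the operator norm. The
\emph{degree} of a function is its Hermite degree in $v$, and $\Pi$ is the
orthogonal projection onto degrees at most $4$.

In the upper bound, $c,C,h_0$ and the constants in $\lesssim$ are universal. The
substitution $x\mapsto\sqrt\beta\,x$, $h\mapsto\sqrt\beta\,h$ reduces to
$\beta=1$ and $\alpha=1/\kappa$. We use these units in its proof, and always
take $h\le h_0$.

\subsection{The Nystr\"om sampler}

One step first refreshes the velocity with a fresh $G\sim\cN(0,I)$:
\begin{equation}\label{eq:refresh}
 v\leftarrow\rho v+\varsigma G,\qquad
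 \rho=(1+4\sqrt\beta\,h)^{-1},\qquad \varsigma=\sqrt{1-\rho^2}.
\end{equation}
It then applies the map $\Phi(x,v)=(x^+,v^+)$ given by
\begin{equation}\label{eq:nystrom}
\begin{gathered}
 Y_1=x,\qquad Y_2=x+\tfrac23hv-\tfrac29h^2g(Y_1),\\
 x^+=x+hv-\tfrac{h^2}4\{g(Y_1)+g(Y_2)\},\qquad
 v^+=v-\tfrac h4\{g(Y_1)+3g(Y_2)\}.
\end{gathered}
\end{equation}
We call the resulting kernel $K$. Partial refreshment is due to Horowitz
\cite{Hor}. The map \eqref{eq:nystrom} is a classical member of the explicit
Nystr\"om family \cite[Section~II.14]{HNW},
\begin{equation}\label{eq:rkn}
 Y_i=x+c_ihv-h^2\sum_{j<i}a_{ij}g(Y_j),\quad
 x^+=x+hv-h^2\sum_i\bar b_ig(Y_i),\quad
 v^+=v-h\sum_ib_ig(Y_i).
\end{equation}
It has nodes $(c_1,c_2)=(0,\frac23)$ and weights $(b_1,b_2)=(\frac14,\frac34)$,
and satisfies
\begin{equation}\label{eq:order}
 \sum_ib_ic_i^k=\frac1{k+1}\quad(k=0,1,2),\qquad
 \bar b_i=b_i(1-c_i),\qquad \sum_ja_{ij}=\frac{c_i^2}2 .
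\end{equation}

\subsection{Runge--Kutta schemes}\label{sec:class}

Fix an integer $s$ and a bound $\Lambda\ge1$. Each step draws finitely many fresh
independent vectors $G^l\sim\cN(0,I)$. For a coefficient vector $n$, write
$n\cdot G=\sum_ln_lG^l$. An \emph{underdamped scheme} has steps of the form
\begin{equation}\label{eq:under}
\begin{aligned}
 Y_i&=x+h\,(c_iv+n^{(i)}\cdot G)-h^2\textstyle\sum_{j<i}a_{ij}g(Y_j),
   \qquad 1\le i\le s,\\
 x^+&=x+h\,(\lambda v+\sqrt h\,n'\cdot G)-h^2\textstyle\sum_j\bar b_jg(Y_j),\\
 v^+&=(1-\gamma h)\,v+\sqrt h\,n\cdot G-h\textstyle\sum_jb_jg(Y_j).
\end{aligned}
\end{equation}
An \emph{overdamped scheme} has steps of the form
\begin{equation}\label{eq:over}
 Y_i=x+\sqrt h\,n^{(i)}\cdot G-h\sum_{j<i}a_{ij}g(Y_j),\qquad
 x^+=x+\sqrt h\,n\cdot G-h\sum_jb_jg(Y_j).
\end{equation}
All scalar coefficients and coefficient vectors have norm at most $\Lambda$. The
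only consistency conditions are
\[
 |n|\ge\Lambda^{-1},\qquad \Bigl|\sum_jb_j-1\Bigr|\le\Lambda h,
\]
and, in \eqref{eq:under}, $\gamma\ge\Lambda^{-1}$ and $|\lambda-1|\le\Lambda h$.

The coefficients may depend on $h$, on $d$, and on the step. They may be random,
independently of the Gaussian vectors, but they do not depend on $V$. A run of
$N$ steps starts at $x=0$ with an independent $v\sim\cN(0,I)$, and outputs the
stage $Y_s$ of its last step. By adding stages, this covers the output $x^+$ and
any post-processing of the same form.

The class contains Euler, Heun, exponential midpoint, randomized midpoint,
Poisson midpoint on a fixed grid, the splittings BAOAB and OBABO, and
\eqref{eq:refresh} followed by any consistent tableau \eqref{eq:rkn}.

\section{Upper bound}

\begin{theorem}[Nystr\"om upper bound]\label{thm:upper}
Assume \eqref{eq:hess}, and let $0<\bar h:=\sqrt\beta\,h\le h_0$. Then $K$ has a
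unique invariant law $\widehat\bpi$ with finite second moment, and
\begin{equation}\label{eq:bias}
 \sqrt\alpha\,W_2(\widehat\bpi_x,\pi)\le C\sqrt{\kappa d}\;\bar h^3\log(1/\bar h).
\end{equation}
From $x=x_\star$ and $v\sim\cN(0,I)$, the position $X_N$ after $N$ steps satisfies
\begin{equation}\label{eq:finite}
 \sqrt\alpha\,W_2(\Law(X_N),\pi)
 \le C\sqrt{\kappa d}\,\bigl\{e^{-cN\bar h/\kappa}+\bar h^3\log(1/\bar h)\bigr\}.
\end{equation}
For $0<\varepsilon\le\sqrt d/2$, the accuracy \eqref{eq:goal} is therefore
reached with at most
\[
 C\,\frac{\kappa^{7/6}d^{1/6}}{\varepsilon^{1/3}}\,
 \log^{4/3}\frac{\kappa d}{\varepsilon^2}
\]
gradient queries.
\end{theorem}

We outline the argument here and give the proofs in Appendix~\ref{app:upper}.
The first ingredient is contraction, for steps of constant size.

\begin{proposition}[Contraction]\label{prop:contract}
Let $\norm z_*^2=|x+v/4|^2+|v|^2/16$. If two copies of the chain use the same
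noise, each step multiplies their $\norm{\cdot}_*$ distance by at most
$1-ch/\kappa$.
\end{proposition}

A one-step Wasserstein error of order $\sqrt d\,h^3$, as in \cite{CCLZa}, gives
second-order bias after division by this contraction gap. To gain another power,
we use the fact that errors of wavelength $h$ fade from the position marginal as
particles with different velocities separate. We express this through test
functions, starting from
\begin{equation}\label{eq:telescope}
 (\bpi K^{m+1}-\bpi K^m)(F)=(\bpi K-\bpi)(K^mF).
\end{equation}

\paragraph{Regularity after velocity averaging.}
Call $\psi\in C^1(\R^{2d})$ \emph{$S$-regular} if $|D\psi|\le S$ and
\[
 \nabla_x\psi=\mathsf s+\mathsf r,\qquad
 \norm{\nabla_x\Pi\,\mathsf s}_2\le S,\qquad \norm{\mathsf r}_2\le hS .
\]
Thus only the low Hermite modes need a second position derivative, and only up
to a remainder of size $h$.

For $|r|\le h$, call a $C^1$ map $\Psi$ of phase space an \emph{$r$-drift} if,
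uniformly,
\begin{equation}\label{eq:drift}
 D\Psi=\begin{bmatrix}I&rI\\0&I\end{bmatrix}
 +\begin{bmatrix}O(h^2)&O(h^3)\\O(h)&O(h^2)\end{bmatrix}.
\end{equation}
The implied constant is a fixed, sufficiently large universal constant. The map
$\Phi$ is an $h$-drift, and the Hamiltonian flow $\varphi_r$ of $\dot x=v$,
$\dot v=-g(x)$ is an $r$-drift.

\begin{proposition}[One-step error]\label{prop:local}
Suppose that $\phi\circ\Psi$ is $S$-regular for every $r$-drift $\Psi$ with
$0\le r\le h$. Then $|(\bpi K-\bpi)(\phi)|\le C\sqrt d\,h^4S$.
\end{proposition}

The numerical chain creates this regularity by itself. Within the proof we may
convolve $V$ and $F$ with a Gaussian of standard deviation $h^3$, since this
costs no more than the error we aim for. We then have $V\in C^3$, $F\in C^2$, and
\begin{equation}\label{eq:mollified}
 \norm{\nabla^3V[e]}_\HS\le h^{-3}|e|\quad(e\in\R^d),\qquad
 |DF|\le1,\qquad \norm{D^2F}_\HS\le h^{-3}.
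\end{equation}

\begin{proposition}[Regularity of the iterates]\label{prop:regular}
Assume \eqref{eq:mollified}. Let $0\le mh\le3$, and let $\Psi$ be an $r$-drift
with $0\le r\le h$. If $mh\ge1$, or if $F$ depends only on $x$, then
$(K^mF)\circ\Psi$ is $S_m$-regular with
\[
 S_m=\frac C{(m+1)h}+\frac{C\log(1/h)}{\sqrt{(m+1)h}} .
\]
\end{proposition}

The exponent in the first term is essential. Smoothing by the noise alone gives
$(mh)^{-3/2}$, which would yield only order $5/2$ when summed in
\eqref{eq:telescope}. Averaging over the initial velocity improves it to
$(mh)^{-1}$.

\paragraph{From $W_1$ to $W_2$.}
These estimates bound the $W_1$ bias by $C\kappa\sqrt d\,h^3\log(1/h)$ in every
dimension. Since the quadrature is deterministic, the sampler for a product
target is a product chain. The following lemma then gives the same bound in
$W_2$.

\begin{lemma}[Tensorization]\label{lem:tensor}
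If $\mu$ and $\mu'$ have finite second moments, then
\[
 W_2(\mu,\mu')\le\liminf_{n\to\infty}n^{-1/2}\,W_1(\mu^{\otimes n},\mu'^{\otimes n}).
\]
\end{lemma}

\section{Lower bounds}

Call $V$ \emph{admissible} if $\frac34I\preceq\nabla^2V\preceq\frac54I$ and
$|\nabla V(0)|\le\sqrt d$. The results of this section are proved in
Appendix~\ref{app:lower}.

\subsection{A barrier for all schemes}

Let $\ell$ be the distance a coordinate typically travels in one step:
$\ell=h$ for underdamped schemes, and $\ell=\sqrt h$ for overdamped schemes.

\begin{theorem}[Order barrier]\label{thm:barrier}
For every $s$ and $\Lambda$ there are $c,C,h_0>0$ with the following property.
Take any scheme from Section~\ref{sec:class}, any $h\le h_0$, and any $d,N\ge1$.
There is an admissible potential, minimized at $0$, for which the output $X$
satisfies
\[
 W_2(\Law(X),\pi)\ge
 \begin{cases}
  \sqrt d/2,& Nh\le c,\\[0.4em]
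  \dfrac{c\sqrt d\,\ell^3}{\log(1/h)}-C\ell,& Nh>c.
 \end{cases}
\]
If the coefficients are not random, the term $C\ell$ can be omitted.
\end{theorem}

\begin{corollary}[Query lower bounds]\label{cor:queries}
Suppose that such a run has $W_2$ error at most $\varepsilon\le\sqrt d/4$ for
every admissible potential minimized at $0$. If the coefficients are random,
suppose also that $\varepsilon\ge d^{-1/4}$. Then, with
$L=\log(\sqrt d/\varepsilon)$,
\[
 N\ge\frac{c\,d^{1/6}}{\varepsilon^{1/3}L^{1/2}}\quad\text{(underdamped)},\qquad
 N\ge\frac{c\,d^{1/3}}{\varepsilon^{2/3}L}\quad\text{(overdamped)}.
\]
\end{corollary}

The proof adds a ripple of frequency $k$ to a quadratic potential. To first
order, the target responds in proportion to $k^{-2}$. When $k\ell$ is large, the
response of the scheme comes from its last few queries, and it is a short sum of
exponentials in $k^2$. No such sum stays close to $k^{-2}$ at all frequencies.

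\subsection{Step size schedules and second moments}

Since that obstruction involves only the last few steps, one might try to avoid
it by shrinking the step at the end of the run. A second obstruction prevents
this for Nystr\"om methods. Ripples that the quadrature cannot resolve act as
extra noise and raise the temperature of the chain.

\begin{theorem}[Arbitrary schedules]\label{thm:schedule}
Fix a tableau \eqref{eq:rkn} with $0\le c_1<\dots<c_s<1$ and $\sum_ib_i=1$.
There are $c,h_0>0$, depending only on the tableau, with the following property.
Start at $x=0$, $v\sim\cN(0,I)$, and take $N$ steps of arbitrary prescribed sizes
$h_1,\dots,h_N\in(0,h_0]$. Each step consists of \eqref{eq:refresh} with
$\rho=(1+4h_n)^{-1}$, followed by \eqref{eq:rkn}. For every $d$ there is an
admissible potential such that
\[
 \bigl|\E|X_N|^2-\pi(|x|^2)\bigr|\ge\frac{cd}{N^3\log^2(2N)},\qquad
 W_2(\Law(X_N),\pi)\ge\frac{c\sqrt d}{N^3\log^2(2N)} .
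\]
\end{theorem}

\appendix

\section{Proof of the upper bound}\label{app:upper}

Section~\ref{app:contract} proves contraction. Section~\ref{app:local} reduces
the one-step error to a scalar quadrature error. Sections~\ref{app:ibp}
and~\ref{app:regular} establish the regularity of the iterates, and
Section~\ref{app:finish} combines the estimates.

\subsection{Contraction}\label{app:contract}

\begin{proof}[Proof of Proposition~\ref{prop:contract}]
In this proof, $x,v,y_i,g_i$ denote the differences between the two copies in
position, velocity before refreshment, stage points, and stage gradients.
Co-coercivity and strong convexity give $g_i\cdot y_i\ge|g_i|^2$ and
$g_i\cdot y_i\ge|y_i|^2/\kappa$. Put
\[
 w=x+v/4,\qquad \bar g=\sum_ib_ig_i,\qquad
 Q=\sum_ib_i\,g_i\cdot y_i,\qquad \mathcal D=Q+|v|^2 .
\]
Then $|\bar g|^2\le Q$ and $|g_i|^2\le4Q$. Since $h\rho+\rho/4=1/4$,
\[
 w^+=w-h\sum_ib_i\bigl\{\tfrac14+h(1-c_i)\bigr\}g_i,\qquad v^+=\rho v-h\bar g .
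\]
Moreover $w=y_i+v/4+O(h\sqrt{\mathcal D})$, so
$g_i\cdot w=g_i\cdot y_i+g_i\cdot v/4+O(h\mathcal D)$. Expanding the squares gives
\begin{align*}
 |w^+|^2-|w|^2&=-\tfrac h2Q-\tfrac h8\,\bar g\cdot v+O(h^2\mathcal D),\\
 \tfrac1{16}\bigl(|v^+|^2-|v|^2\bigr)
 &=-\tfrac h2|v|^2-\tfrac h8\,\bar g\cdot v+O(h^2\mathcal D).
\end{align*}
Because $|\bar g\cdot v|\le\mathcal D/2$, the sum is at most $-h\mathcal D/4$ for
$h\le h_0$. Finally $y_1=x$, so
$\mathcal D\ge|x|^2/(4\kappa)+|v|^2\gtrsim\norm{(x,v)}_*^2/\kappa$.
\end{proof}

\subsection{The one-step error}\label{app:local}

Let $\nabla_x^*$ and $\nabla_v^*$ be the adjoints of the gradients in
$L^2(\bpi)$, and let $\cA=\nabla_x^*\nabla_x$. The flow $\varphi_t$ preserves
$\bpi$. Its generator
\[
 \cL=v\cdot\nabla_x-g\cdot\nabla_v=\nabla_v^*\nabla_x-\nabla_x^*\nabla_v
\]
is skew-adjoint and changes the degree by one. Since $0\preceq\nabla^2V\preceq I$,
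the Bochner identity gives, for a vector field $U$ and a function $u$,
\begin{equation}\label{eq:bochner}
 \norm{\nabla_x^*U}_2^2\le\norm{\nabla_xU}_2^2+\norm U_2^2,\quad
 \norm{\nabla_v^*U}_2^2\le\norm{\nabla_vU}_2^2+\norm U_2^2,\quad
 \norm{\nabla_x^2u}_2\le\norm{\cA u}_2 .
\end{equation}
If $u$ has degree at most $m$, then $\norm{\nabla_vu}_2^2\le m\norm u_2^2$. Also
$\norm g_2^2=\pi(\Delta V)\le d$.

\begin{lemma}\label{lem:hermite}
If $u$ has degree at most $5$, then $\norm{\cL u}_2\lesssim\norm{Du}_2$ and
$\norm{D\cL u}_2\lesssim\norm{\cA u}_2+\norm{Du}_2$.
\end{lemma}

\begin{proof}
By closure, we may assume that the Hermite coefficients of $u$ are smooth and
compactly supported. The first bound follows from \eqref{eq:bochner} and
$\norm{\nabla_v\nabla_xu}_2\lesssim\norm{\nabla_xu}_2$. For the second, use
\[
 \nabla_x\cL u=\cL\nabla_xu-\nabla^2V\,\nabla_vu,\qquad
 \nabla_v\cL u=\cL\nabla_vu+\nabla_xu .
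\]
Apply the first bound to each component of $Du$, and note that
$\norm{D^2u}_2\lesssim\norm{\cA u}_2+\norm{Du}_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By scaling $\phi$, assume $S=1$. The identity is a $0$-drift, so $|D\phi|\le1$.

\emph{Linearization.}
Write $\Phi=(\Id+\zeta)\circ\varphi_h$. In the coordinates $(x/h,v)$, all four
blocks of the error matrix in \eqref{eq:drift} are $O(h^2)$. Composition
therefore preserves the form \eqref{eq:drift} and adds the parameters $r$. It
follows that $D\zeta$ has the form of that error matrix. Hence
$(\Id+\theta\zeta)\circ\varphi_r$ is an $r$-drift for $0\le\theta\le1$ and
$0\le r\le h$. These maps fix the constant in the definition of a drift.

Let $Z_0\sim\bpi$, let $Z_t=\varphi_t(Z_0)$ have position $X_t$, and let
$\varrho$ be the value of $|v|+|g(x)|$ at $Z_0$. Then $\E\varrho^2\le4d$, and
$|g(X_t)-g(X_0)|\lesssim h\varrho$ on $[0,h]$. The last condition in
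\eqref{eq:order} gives $|Y_i-X_{c_ih}|\lesssim h^3\varrho$. Define the signed
measure
\[
 \nu=\mathrm{Leb}|_{[0,h]}-h\sum_ib_i\,\delta_{c_ih}.
\]
It has total variation $2h$ and annihilates quadratic polynomials. Comparing
\eqref{eq:nystrom} with the integral form of the flow,
\begin{equation}\label{eq:zeta}
 \zeta(Z_h)=\int\bigl((h-t)\,g(X_t),\;g(X_t)\bigr)\,\nu(dt)+O(h^4\varrho).
\end{equation}
In particular, the position and velocity components of $\zeta(Z_h)$ are
$O(h^3\varrho)$ and $O(h^2\varrho)$. The block form of $D\zeta$ then gives
$\norm{D\zeta\,\zeta}_2\lesssim\sqrt d\,h^4$.

Refreshment and $\varphi_h$ preserve $\bpi$, so $\bpi K=(\Id+\zeta)_\#\bpi$. Put
$\phi_\theta=\phi\circ(\Id+\theta\zeta)$. By the chain rule,
$|\partial_\theta\phi_\theta-\zeta\cdot D\phi_\theta|\le|D\zeta\,\zeta|$. Hence
\[
 (\bpi K-\bpi)(\phi)=\int_0^1\bpi(\zeta\cdot D\phi_\theta)\,d\theta+O(\sqrt d\,h^4).
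\]
Fix $\theta$, and put $\psi=\phi_\theta$ and $\psi_r=\psi\circ\varphi_r$. Each
$\psi_r$ with $0\le r\le h$ is $1$-regular. It remains to prove
$|\bpi(\zeta\cdot D\psi)|\lesssim\sqrt d\,h^4$.

\emph{Reduction to scalar quadrature.}
By the variational equation, the derivative of $Z_h$ with respect to the
velocity at time $t$ has position and velocity blocks
\[
 (h-t)I+O(h^3),\qquad I-\int_t^h(r-t)\nabla^2V(X_r)\,dr+O(h^4).
\]
Therefore
\begin{align*}
 \bigl((h-t)g(X_t),g(X_t)\bigr)\cdot D\psi(Z_h)
 &=g(X_t)\cdot\nabla_v\psi_{h-t}(Z_t)\\
 &\quad+\int_t^h(r-t)\,\nabla^2V(X_r)g(X_t)\cdot\nabla_v\psi(Z_h)\,dr
 +O(h^3\varrho).
\end{align*}
Inside the integral, replace $g(X_t)$ by $g(X_r)$ and $\nabla_v\psi(Z_h)$ by
$\nabla_v\psi_{h-r}(Z_r)$. This adds $O(h^3\varrho)$. Take expectations, use
stationarity, and integrate by parts in $v$. With \eqref{eq:zeta}, this gives
\begin{equation}\label{eq:scalar}
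 \bpi(\zeta\cdot D\psi)=\int\Gamma_1\,d\nu
 +\iint_t^h(r-t)\,\Gamma_2(r)\,dr\,\nu(dt)+O(\sqrt d\,h^4),
\end{equation}
where
\[
 \Gamma_1(t)=\ip{v\cdot g}{\psi_{h-t}},\qquad
 \Gamma_2(t)=\ip{v\cdot\nabla^2V\,g}{\psi_{h-t}} .
\]
The function $v\cdot\nabla^2Vg$ has degree one and norm at most $\sqrt d$. By
Lemma~\ref{lem:hermite},
\[
 |\Gamma_2'(t)|=|\ip{v\cdot\nabla^2Vg}{\cL\Pi\psi_{h-t}}|\lesssim\sqrt d .
\]
Since $\int(h-t)^2\,\nu(dt)=0$, the second term of \eqref{eq:scalar} is
$O(\sqrt d\,h^4)$. By Taylor's theorem, the first is at most
$h^3\sup_t|\Gamma_1''(t)-\Gamma_1''(0)|$ in absolute value.

\emph{Oscillation of the second derivative.}
We have $\Gamma_1''(t)=-\ip w{\cL\psi_{h-t}}$, where
\[
 w=\cL(v\cdot g)=(v\cdot\nabla^2V\,v-\Delta V)-\nabla_x^*g .
\]
This function has degree at most two. Gaussian moments and \eqref{eq:bochner}
give $\norm w_2^2\le4d$.

Let $\sQ$ be the spectral projection of $\cA$ onto $[0,h^{-2}]$. It acts only on
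$x$. Split $w=w^\lo+w^\hi$ and $\Pi\psi_r=\psi_r^\lo+\psi_r^\hi$ using $\sQ$ and
$1-\sQ$. Regularity of $\psi_r$ gives, in the weak sense,
\[
 \cA\Pi\psi_r=\nabla_x^*\Pi\mathsf s+\nabla_x^*\Pi\mathsf r,\qquad
 \norm{\nabla_x^*\Pi\mathsf s}_2\lesssim1,\qquad\norm{\mathsf r}_2\le h .
\]
The operators $\sQ\nabla_x^*$, $\cA^{-1/2}(1-\sQ)$, and
$\cA^{-1/2}(1-\sQ)\nabla_x^*$ have norms at most $h^{-1}$, $h$, and $1$. Also
$\norm{\nabla_v\psi_r^\hi}_2\le2\norm{\psi_r^\hi}_2\le2h\norm{\nabla_x\psi_r^\hi}_2$.
Hence
\[
 \norm{\cA\psi_r^\lo}_2+\norm{D\psi_r^\lo}_2\lesssim1,\qquad
 \norm{D\psi_r^\hi}_2\lesssim h .
\]
Lemma~\ref{lem:hermite} now yields
\[
 \norm{D\cL\psi_r^\lo}_2+\norm{\cL^2\psi_r^\lo}_2\lesssim1,\qquad
 \norm{\cL\psi_r^\hi}_2\lesssim h,\qquad
 \norm{\cL w^\lo}_2\lesssim\sqrt d/h .
\]
The contribution of $w^\hi$ is small:
\[
 |\ip{w^\hi}{\cL\psi_r}|
 \le\norm w_2\bigl(h\norm{\nabla_x\cL\psi_r^\lo}_2+\norm{\cL\psi_r^\hi}_2\bigr)
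 \lesssim\sqrt d\,h .
\]
The contribution of $w^\lo$ varies slowly. Indeed, $\cL w^\lo$ has degree at most
three, so
\[
 \frac d{dr}\ip{w^\lo}{\cL\psi_r}
 =-\ip{\cL w^\lo}{\cL\Pi\psi_r}
 =\ip{w^\lo}{\cL^2\psi_r^\lo}-\ip{\cL w^\lo}{\cL\psi_r^\hi}=O(\sqrt d).
\]
Thus $\Gamma_1''$ oscillates by $O(\sqrt d\,h)$ on $[0,h]$, which completes the
proof.
\end{proof}

\subsection{Integration by parts along the chain}\label{app:ibp}

Write the chain as $z_j'=(x_j,\rho v_j+\varsigma G_j)$ and $z_{j+1}=\Phi(z_j')$,
and let $Y_{j,i}$ be the stages computed from $z_j'$. Note that
$\varsigma^2\asymp h$.

Fix $d\times d$ matrices $\sA_0,\sB_0$, and bounded matrices $\sC_j$ that depend
only on $G_0,\dots,G_{j-1}$. For $e\in\R^d$, differentiate the path by moving
$z_0$ in the direction $(\sA_0e,\sB_0e)$ and each $G_j$ in the direction
$\sC_je$. For a function $\Xi$ of the path, write the derivative as
$(\delta\Xi)e$. Then $\delta z_j=(\sA_j,\sB_j)$, where
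\[
 \sB_j'=\rho\sB_j+\varsigma\sC_j,\qquad
 (\sA_{j+1},\sB_{j+1})=D\Phi(z_j')\,(\sA_j,\sB_j').
\]
Suppose that $\Xi$ is vector valued, $C^1$, and bounded with bounded derivative.
Since $\sC_j$ does not depend on $G_j$, Gaussian integration by parts gives
\[
 D_{z_0}\E\Xi\;(\sA_0,\sB_0)=\E\,\delta\Xi-\E[\Xi M^\top],\qquad
 M=\sum_j\sC_j^\top G_j .
\]
Each component satisfies $|\E[\Xi_iM]|^2\le\E\Xi_i^2\,\norm{\Cov M}_\op$, and
$\Cov M=\sum_j\E\sC_j^\top\sC_j$. We obtain the dimension-free bound
\begin{equation}\label{eq:bismut}
 \norm{D_{z_0}\E\Xi\;(\sA_0,\sB_0)}_\HS
 \le\E\norm{\delta\Xi}_\HS+\sup|\Xi|\,\Bigl(\sum_j\sup\norm{\sC_j}_\op^2\Bigr)^{1/2}.
\end{equation}

We choose the $\sC_j$ so that $\sA_j$ follows a prescribed scalar sequence
$u_{-1},u_0,u_1,\dots$ with $|u_j|\le U$. Put $\dot u_j=(u_{j+1}-u_j)/h$ and
$\sE_j=\sA_j-u_jI$, and assume
\begin{equation}\label{eq:start}
 \sE_0=O(h^2U),\qquad \sB_0=\dot u_{-1}I+O(hU).
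\end{equation}
Define $\sC_j$ by requiring $\sB_j'=\dot u_jI-\sE_j/h$. This depends only on
$G_0,\dots,G_{j-1}$, and it gives $\sA_j+h\sB_j'=u_{j+1}I$. Since $\Phi$ is an
$h$-drift,
\begin{equation}\label{eq:steer}
 \norm{\sE_{j+1}}_\op+h\norm{\sB_{j+1}-\sB_j'}_\op
 \lesssim h^2\bigl(|u_j|+|u_{j+1}|+\norm{\sE_j}_\op\bigr).
\end{equation}
By induction, and using $\varsigma\sC_j=\sB_j'-\rho\sB_j$,
\begin{equation}\label{eq:cost}
 \sE_j=O(h^2U),\qquad
 \varsigma\norm{\sC_j}_\op\le|\dot u_j-\rho\dot u_{j-1}|+ChU .
\end{equation}
Two choices of $(u_j)$ give the two smoothing estimates we need.

\begin{lemma}[Smoothing by the noise]\label{lem:noise}
Let $H$ be a $C^1$ vector-valued function on phase space with $|H|\le1$ and
$\norm{DH}_\HS\le h^{-3}$. If $k\ge6$ and $t=kh\le3$, then, pointwise,
\[
 \norm{\nabla_vK^kH}_\HS+t\norm{\nabla_xK^kH}_\HS\lesssim t^{-1/2}.
\]
\end{lemma}

\begin{proof}
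Fix a smooth $\chi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[\frac12,\infty)$.
For $(\sA_0,\sB_0)=(0,I)$, take $u_j=jh\,\chi(j/k)$. For $(\sA_0,\sB_0)=(tI,0)$,
take $u_j=t\,\chi(j/k)$. In both cases \eqref{eq:start} holds with $U\lesssim t$,
and $|\dot u_j|\lesssim1$, $|\dot u_j-\dot u_{j-1}|\lesssim h/t$. By
\eqref{eq:cost},
\[
 \sum_{j<k}\sup\norm{\sC_j}_\op^2\lesssim k\,\frac{(h/t)^2}h=\frac1t .
\]
Since $u_j=0$ for $j\ge k-3$, \eqref{eq:steer} gives $\sE_{k-1}=O(h^6)$ and then
$(\sA_k,\sB_k)=O(h^5)$. Thus $\Xi=H(z_k)$ has $\norm{\delta\Xi}_\HS\lesssim1$.
Apply \eqref{eq:bismut}.
\end{proof}

\begin{lemma}[Smoothing by the initial velocity]\label{lem:average}
Start the chain at $z_0=\Psi(x,v)$, where $\Psi$ is an $r$-drift and
$0\le r\le h$. Let $H(y,x',v')$ be a $C^1$ vector-valued function with
\[
 |H|\le1,\qquad \norm{\nabla_yH}_\HS\le h^{-3},\qquad
 h\norm{\nabla_{x'}H}_\HS+\norm{\nabla_{v'}H}_\HS\le1 .
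\]
For $h\le jh\le3$ and $i\in\{1,2\}$, the function
$P(x,v)=\E H(Y_{j,i},z_{j+1})$ satisfies
\[
 \norm{\nabla_x\Pi P}_2\lesssim\frac1{jh}.
\]
\end{lemma}

\begin{proof}
Let $t=r+(j+c_i)h$ be the nominal time of the stage. We move $(x,v)$ in the
direction $(te,-e)$, which in free flight leaves the position at time $t$
unchanged. So take $(\sA_0,\sB_0)=D\Psi\,(tI,-I)$ and $u_l=t-r-lh$ for
$-1\le l\le j+1$. Then $\dot u_l=-1$, and \eqref{eq:start} holds with $U=2t$ by
\eqref{eq:drift}. By \eqref{eq:cost}, $\varsigma\norm{\sC_l}_\op\lesssim h$, and
hence $\sum_{l\le j}\sup\norm{\sC_l}_\op^2\lesssim1$.

The numbers $u_{j-1},u_j,u_{j+1}$ are $O(h)$. Therefore \eqref{eq:steer} gives
$\sE_j=O(h^3)$, $\sA_{j+1}=O(h)$, and $\sB_{j+1}=O(1)$. Since $u_j=c_ih$ and
$\sA_j=O(h)$,
\[
 \delta Y_{j,i}=\sA_j+c_ih\,\sB_j'+O(h^2)\sA_j=(1-c_i)\sE_j+O(h^3)=O(h^3).
\]
Thus $\Xi=H(Y_{j,i},z_{j+1})$ has $\norm{\delta\Xi}_\HS\lesssim1$. By
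\eqref{eq:bismut}, $\norm{t\nabla_xP-\nabla_vP}_\HS\lesssim1$ pointwise. Finally,
$\Pi$ commutes with $\nabla_x$, and
$\norm{\Pi\nabla_vP}_2\le\sqrt5\,\norm P_2\le\sqrt5$.
\end{proof}

\subsection{Regularity of the iterates}\label{app:regular}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Put $f_m=K^mF$, $p_m=\nabla_xf_m$, and $q_m=\nabla_vf_m$. We have
$\norm{D\Phi}_\op\le1+Ch$. By \eqref{eq:mollified}, the Hessian of $e\cdot\Phi$
has Hilbert--Schmidt norm at most $Ch\cdot h^{-3}|e|$. The chain rule gives
\begin{equation}\label{eq:crude}
 |Df_m|\lesssim1,\qquad\norm{D^2f_m}_\HS\lesssim h^{-3}\qquad(mh\le3).
\end{equation}
Differentiating $f_{m+1}=\E f_m(z_1)$ gives, with uniform remainders,
\begin{align*}
 p_{m+1}&=Kp_m-h\sum_ib_i\,\E[\nabla^2V(Y_{0,i})\,q_m(z_1)]+O(h^2),\\
 q_{m+1}&=\rho K(q_m+hp_m)+O(h^2).
\end{align*}
Over at most $3/h$ steps the remainders add up to $O(h)$, so
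\begin{align}
 p_m&=K^mp_0-h\sum_{j=0}^{m-1}\sum_ib_i\,
   \E[\nabla^2V(Y_{j,i})\,q_{m-1-j}(z_{j+1})]+O(h),\label{eq:p}\\
 q_m&=\rho^mK^mq_0+h\sum_{k=1}^m\rho^kK^kp_{m-k}+O(h).\label{eq:q}
\end{align}

For $m\ge6$, let $\widetilde q_m$ be the right side of \eqref{eq:q} without the
remainder and without the terms $k\le5$. Then $|q_m-\widetilde q_m|\lesssim h$.
By Lemma~\ref{lem:noise} and \eqref{eq:crude},
\begin{equation}\label{eq:qreg}
 h\norm{\nabla_x\widetilde q_m}_\HS+\norm{\nabla_v\widetilde q_m}_\HS
 \lesssim(mh)^{-1/2}+h\sum_{k=6}^m(kh)^{-1/2}\lesssim(mh)^{-1/2}.
\end{equation}

For $m=0$ the proposition holds with $\mathsf s=0$. For $m\ge1$,
\eqref{eq:drift} gives $\nabla_x(f_m\circ\Psi)=p_m\circ\Psi+O(h)$. In
\eqref{eq:p}, move the terms $j=0$ and $j>m-7$ into the remainder, and replace
$q$ by $\widetilde q$ in the others. Then
$\nabla_x(f_m\circ\Psi)=\mathsf s+O(h)$, where the chain starts at $\Psi(x,v)$ and
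\[
 \mathsf s=\E\,p_0(z_m)-h\sum_{j=1}^{m-7}\sum_ib_i\,
   \E[\nabla^2V(Y_{j,i})\,\widetilde q_{m-1-j}(z_{j+1})] .
\]
By \eqref{eq:mollified} and \eqref{eq:qreg}, Lemma~\ref{lem:average} applies to
$\nabla^2V(y)\,\widetilde q_{m-1-j}(x',v')$ after division by
$C((m-1-j)h)^{-1/2}$. The double sum therefore contributes at most
\[
 Ch\sum_{j=1}^{m-7}\frac1{jh\sqrt{(m-1-j)h}}\lesssim\frac{\log(1/h)}{\sqrt{mh}}
\]
to $\norm{\nabla_x\Pi\mathsf s}_2$. If $mh\ge1$, the term $\E p_0(z_m)$
contributes $O(1)$ by Lemma~\ref{lem:noise}. If $F$ depends only on $x$, then
$p_0(z_m)$ is a function of $x_m=Y_{m,1}$, and it contributes $O(1/(mh))$ by
Lemma~\ref{lem:average}.
\end{proof}

\subsection{Completion of the upper bound}\label{app:finish}

\begin{proof}[Proof of Lemma~\ref{lem:tensor}]
Couple $X\sim\mu^{\otimes n}$ and $X'\sim\mu'^{\otimes n}$ in any way. Let $\mu_n$
and $\mu_n'$ be the empirical measures of their $n$ blocks. Then
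\[
 n^{-1/2}|X-X'|\ge W_2(\mu_n,\mu_n')
 \ge W_2(\mu,\mu')-W_2(\mu_n,\mu)-W_2(\mu_n',\mu').
\]
The expectations of the last two terms do not depend on the coupling. They tend
to zero by the law of large numbers in $W_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The map $\Phi$ is Lipschitz, so $K$ preserves finite second moments.
Proposition~\ref{prop:contract} and the fixed point theorem give $\widehat\bpi$.

\emph{Mollification.}
For a vector-valued $H$ with $|H|\le1$, the Jacobian of $\E H(\cdot+h^3G)$ is
$h^{-3}\E[H(\cdot+h^3G)G^\top]$. Its Hilbert--Schmidt norm is at most $h^{-3}$ by
Bessel's inequality. Taking $H=\nabla^2V\,e$ with $|e|=1$, and $H=DF$, shows that
Gaussian convolution at scale $h^3$ produces \eqref{eq:mollified} from any
$1$-Lipschitz $F$. It preserves \eqref{eq:hess}, and it changes $F$ and $g$ by
$O(\sqrt d\,h^3)$ uniformly.

The change in $g$ moves one step of the sampler by $O(\sqrt d\,h^4)$. By
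contraction, it moves $\widehat\bpi$ by $O(\kappa\sqrt d\,h^3)$ in $W_2$.
Synchronous coupling of the two overdamped diffusions gives the same bound for
$\pi$. We may therefore assume that $V$ satisfies \eqref{eq:mollified} while
bounding the $W_1$ bias.

\emph{The bias in $W_1$.}
Let $k=\lceil1/h\rceil$. Then $\sum_{m<2k}S_m\lesssim h^{-1}\log(1/h)$. Apply
\eqref{eq:telescope} and Propositions~\ref{prop:local} and~\ref{prop:regular} to
a mollified $1$-Lipschitz function. Sum over $0\le m<k$ when it depends only on
$x$, and over $k\le m<2k$ in general. Kantorovich duality gives
\[
 W_1\bigl((\bpi K^k)_x,\pi\bigr)+W_1(\bpi K^{2k},\bpi K^k)
 \lesssim\sqrt d\,h^3\log(1/h).
\]
By contraction,
\[
 W_1(\widehat\bpi,\bpi K^k)\le\sum_{i\ge1}W_1(\bpi K^{(i+1)k},\bpi K^{ik})
 \lesssim\kappa\,W_1(\bpi K^{2k},\bpi K^k).
\]
Hence $W_1(\widehat\bpi_x,\pi)\le C\kappa\sqrt d\,h^3\log(1/h)$ for every $d$ and
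every $V$ satisfying \eqref{eq:hess}.

\emph{The bias in $W_2$.}
Apply this bound to $V(x^1)+\dots+V(x^n)$ on $\R^{nd}$. This potential has the
same Hessian bounds, and its chain has invariant law $\widehat\bpi^{\otimes n}$.
Lemma~\ref{lem:tensor} gives the same bound for $W_2(\widehat\bpi_x,\pi)$.
Multiplying by $\sqrt\alpha=\kappa^{-1/2}$ proves \eqref{eq:bias}.

\emph{Initialization and cost.}
By \eqref{eq:zeta}, $W_2(\bpi K,\bpi)\lesssim\sqrt d\,h^2$, so contraction gives
$W_2(\widehat\bpi,\bpi)\lesssim\kappa\sqrt d\,h$. Also
$\pi(|x-x_\star|^2)\le\kappa\,\pi(g\cdot(x-x_\star))=\kappa d$. The initial law is
thus within $C\kappa\sqrt d$ of $\widehat\bpi$, and contraction gives
\eqref{eq:finite}. Finally, put $R=\sqrt{\kappa d}/\varepsilon\ge2$, and choose
$h=c(R\log R)^{-1/3}$ and $N=\lceil C\kappa h^{-1}\log R\rceil$. Each step makes
two queries.
\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}

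Here constants may depend on $(s,\Lambda)$, or on the tableau. Both proofs
compute a Taylor coefficient of the error in the amplitude of a ripple.
Section~\ref{app:ripple} explains why this suffices.

\subsection{Perturbing a Gaussian target}\label{app:ripple}

For $k\ge1$, $|a|\le1/4$, and a phase $\vartheta$, let
\[
 V(x)=\sum_{i=1}^d\Bigl\{\frac{x_i^2}2+\frac a{k^2}\cos(kx_i+\vartheta)\Bigr\}.
\]
This potential is admissible, and it is minimized at $0$ when $\vartheta=0$.
Given the coefficients of the scheme, the coordinates are independent and
identically distributed. We condition on the coefficients and follow one
coordinate.

Index all stages chronologically by $t$, ending with the output $X$. For $a=0$
the stages form a centered Gaussian family $Y_t^0$. Let $R_{tt'}$ be the change
in $Y_t^0$ caused by subtracting $1$ from the gradient returned at stage $t'$.
The recursion for $a=0$ is linear, so
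\begin{equation}\label{eq:volterra}
 Y_t=Y_t^0+\frac ak\sum_{t'<t}R_{tt'}\sin(kY_{t'}+\vartheta).
\end{equation}
We write $R_t$ for the response of the output to stage $t$. Neither $Y^0$ nor
$R$ depends on $k$.

\paragraph{Stability.}
For $a=0$, an underdamped step has state matrix
\[
 I+h\begin{bmatrix}0&1\\-1&-\gamma\end{bmatrix}+O(h^2).
\]
For a small fixed $\eta>0$, it contracts $x^2+v^2+\eta xv$ by a factor $1-ch$,
uniformly in $\gamma\in[\Lambda^{-1},\Lambda]$. A unit change in one gradient
moves later stages of the same step by $O(h^2)$, and the next state by
$(O(h^2),O(h))$. An overdamped step multiplies the state by $1-h+O(h^2)$, and a
unit change in one gradient has effect $O(h)$. In both cases, for stages $m$
steps apart,
\begin{equation}\label{eq:response}
 |R_{tt'}|\lesssim\min\{(m+1)\ell^2,\;he^{-cmh}\},\qquad
 \sum_{t'<t}|R_{tt'}|\le C,\qquad \Var Y_t^0\le C .
\end{equation}
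The last two bounds also hold for variable steps, by the same contraction.

\paragraph{Analyticity.}
Induction in \eqref{eq:volterra} shows that $k|Y_t-Y_t^0|\le1$ for complex
$|a|\le a_0$, provided $a_0\le1/2$ and $a_0C\cosh1\le1$. Hence $\E\cos kX$ and
$\E X^2$ are holomorphic and uniformly bounded on this disc. So are the
corresponding expectations under the target. Indeed, the unnormalized density
$e^{-a\cos(kx+\vartheta)/k^2}$ relative to $\cN(0,1)$ is bounded, and its real
part is at least $1/2$.

\begin{lemma}\label{lem:bernstein}
Let $H$ be holomorphic with $|H|\le C$ on $\{|a|<a_0\}$. Suppose that
$|H^{(j)}(0)|\ge\eta$, where $j\in\{1,2\}$ and $0<\eta\le1/2$. Then
$|H(a)|\ge c\eta/\log^j(1/\eta)$ for some real $a$ with $|a|\le a_0/2$.
\end{lemma}

\begin{proof}
The Taylor polynomial $P$ of degree $q\ge2$ is within $C2^{-q}$ of $H$ on
$J=[-a_0/2,a_0/2]$. Bernstein's inequality for polynomials gives
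$|P^{(j)}(0)|\le C(q/a_0)^j\max_J|P|$. Take $q=\lceil C'\log(1/\eta)\rceil$ with
$C'$ large.
\end{proof}

\paragraph{Short-time response.}
Fix a small constant $T_0>0$, and take $h_0$ small compared with $T_0$. In the
underdamped linear recursion, consider a change $(O(h),1+O(h))$ of the state.
For a further time $T_0$, its velocity component stays in $[\frac12,2]$. Its
position component grows by at least $h/4$ per step, and the change in a stage
is within $O(h)$ of the change in position. In the overdamped recursion, a unit
change of the state changes each stage by an amount in $[\frac12,2]$ for a
further time $T_0$.

We also choose $T_0$ so that $\E(X^0)^2\le1/4$ when the total time is at most
$2T_0$. For such short runs, the Gaussian target gives second moment error at
least $3d/4$ and $W_2$ error at least $\sqrt d/2$. In both proofs we may
therefore assume that the total time exceeds $2T_0$.

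\subsection{The barrier for all schemes}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Take $\vartheta=0$.

\emph{Separation from earlier queries.}
There is a constant $m_0$ such that a stage $t$ lying $m$ steps before the output
satisfies
\begin{equation}\label{eq:separate}
 \Var(X^0+Y_t^0)\ge c,\qquad
 \sigma_t^2:=\Var(X^0-Y_t^0)\ge c\min\{m\ell^2,1\}\quad\text{if }m\ge m_0 .
\end{equation}
To see this, consider the standard Gaussian $n\cdot G/|n|$ drawn $l$ steps before
the output, where $1\le l\le T_0/h$ and $l\ne m$. It does not affect $Y_t^0$ if
$l<m$. These Gaussians are independent, so their squared coefficients add.

In the underdamped case, the short-time response shows that its coefficient in
$X^0+Y_t^0$ is at least $|n|h^{3/2}(l/4-C)$. Its coefficient in $X^0-Y_t^0$ is at
least $|n|h^{3/2}(\min\{l,m\}/4-C)$. Sum over $T_0/(2h)\le l\le T_0/h$. In the
overdamped case, the first coefficient is at least $c\sqrt h$ for all the
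indicated $l$, and so is the second when $l<m$. This proves \eqref{eq:separate}.

\emph{First-order response.}
Let $M(a)=\E\cos kX$, and let $M_*(a)$ be the same expectation under the target.
By \eqref{eq:volterra} and the Gaussian characteristic function,
\[
 M'(0)=-\sum_tR_t\,\E[\sin kX^0\sin kY_t^0]
 =-\frac12\sum_tR_t\bigl\{e^{-k^2\sigma_t^2/2}-e^{-k^2\Var(X^0+Y_t^0)/2}\bigr\}.
\]
For $Z\sim\cN(0,1)$, we have
$M_*'(0)=-k^{-2}\Var(\cos kZ)=-\frac12k^{-2}+O(e^{-k^2})$.

Suppose that $k^2\ge\tau/\ell^2$ with $\tau\ge1$. Let $\mathcal T$ be the set of
stages with $m<m_0$. It has at most $q:=sm_0$ elements. By \eqref{eq:response}
and \eqref{eq:separate},
\begin{equation}\label{eq:expsum}
 2\{M_*'(0)-M'(0)\}=\sum_{t\in\mathcal T}R_te^{-k^2\sigma_t^2/2}-\frac1{k^2}
 +O(\ell^2e^{-c\tau}).
\end{equation}

\emph{A rank obstruction.}
Take $k_j^2=j\tau/\ell^2$ for $1\le j\le2q+1$. Form the $(q+1)\times(q+1)$ matrix
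whose $(i,j)$ entry is the exponential sum in \eqref{eq:expsum} at
$k=k_{i+j-1}$. Each exponential contributes a matrix of rank at most one, so this
matrix is singular. The matrix with entries $k_{i+j-1}^{-2}$ is $\ell^2/\tau$
times the Hilbert matrix, which is positive definite. Some entry of their
difference is therefore at least $c_q\ell^2/\tau$ in absolute value, where
$c_q>0$ depends only on $q$.

Fix $\tau$ so large that the remainder in \eqref{eq:expsum} is at most half of
this. For every realization of the coefficients, one of the frequencies $k_j$
then has $|M'(0)-M_*'(0)|\ge c\ell^2$. Write $\overline\E$ for the expectation
over the coefficients. Since there are only $2q+1$ frequencies, a fixed
$k\asymp1/\ell$ has $\overline\E|M'(0)-M_*'(0)|\ge c\ell^2$.

Let $\epsilon$ be the sign of $M'(0)-M_*'(0)$. Apply Lemma~\ref{lem:bernstein} to
$H(a)=\overline\E[\epsilon\,(M(a)-M_*(a))]$. We obtain a real amplitude
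$|a|\le1/4$ with
\[
 \overline\E\,|M(a)-M_*(a)|\ge c\ell^2/\log(1/h).
\]

\emph{The test function.}
On $\R^d$, the function $f(x)=(k\sqrt d)^{-1}\sum_i\{\cos kx_i-M_*(a)\}$ is
$1$-Lipschitz, with $\pi(f)=0$ and $\pi(|f|)\le1/k$. Its conditional expectation
at the output is $\sqrt d\,(M(a)-M_*(a))/k$. For non-random coefficients, test
against $f$. For random coefficients, test against $|f|$ and use conditional
Jensen, which gives
\[
 W_1(\Law(X),\pi)\ge\frac{\sqrt d}k\,\overline\E|M(a)-M_*(a)|-\frac1k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:queries}]
Theorem~\ref{thm:barrier} forces $N>c/h$. If $h\le\varepsilon/\sqrt d$, this
already proves the claim. Otherwise $\log(1/h)\le L$, and the theorem gives
$\sqrt d\,\ell^3\lesssim L\varepsilon$ or, for random coefficients, possibly
$\sqrt d\,\ell^2\lesssim L$. When $\varepsilon\ge d^{-1/4}$, we have
$d^{-1/4}\le(\varepsilon/\sqrt d)^{1/3}$. In every case
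$\ell\lesssim L^{1/2}(\varepsilon/\sqrt d)^{1/3}$. Substitute $\ell=h$ or
$\ell=\sqrt h$.
\end{proof}

\subsection{Arbitrary schedules}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
If $t$ is stage $i$ of step $n$, put $h_{[t]}=h_n$ and
$T_t=h_1+\dots+h_{n-1}+c_ih_n$. For $t'<t$, write $\Delta=T_t-T_{t'}$ and
$\sigma_{tt'}^2=\Var(Y_t^0-Y_{t'}^0)$.

\emph{Gaussian estimates.}
The ordering of the nodes gives $h_{[t']}\lesssim\Delta$. It also gives
$h_{[t]}\lesssim\Delta$, unless stage $t$ has node $0$. In that case the stage is
the position at the start of its step and does not depend on $h_{[t]}$. The
stability argument therefore gives
\begin{equation}\label{eq:varresponse}
 |R_t|\lesssim h_{[t]},\qquad |R_{tt'}|\lesssim h_{[t']}\Delta .
\end{equation}
The velocity variance is always at least $c$. By the short-time response, this
comes from the initial velocity up to time $T_0$, and afterwards from the noise
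in the preceding time $T_0$. If $v'$ is the refreshed velocity in the step
containing $t'$, then for $\Delta\le1$,
\[
 Y_t^0-Y_{t'}^0=\Delta\,v'+O_{L^2}(\Delta^{3/2}).
\]
Hence there is a constant $T_1\in(0,T_0]$ such that $\sigma_{tt'}\ge c\Delta$
whenever $\Delta\le T_1$. Take $h_0$ small compared with $T_1$. If $\Delta>T_1$,
the noise injected in the time $T_1/2$ before $T_t$ affects $Y_t^0$ but not
$Y_{t'}^0$, so $\sigma_{tt'}\ge c$.

Next, consider the steps that end between $T_0$ and $T_0/2$ before the output.
Their total length is at least $T_0/4$. Since $\sum_ib_i=1$, the short-time
response shows that the $R_t$ of such a step $n$ add up to at least $ch_n$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:diagonal}
 \sum_tR_t^2\ge c/N .
\end{equation}

\emph{Second-order response.}
Let $M(a)$ be the average of $\E X^2$ over a uniform phase $\vartheta$. By
\eqref{eq:volterra}, $X=X^0+aX^{(1)}+a^2X^{(2)}+O(a^3)$, where
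\[
 X^{(1)}=\frac1k\sum_tR_t\sin(kY_t^0+\vartheta),\qquad
 X^{(2)}=\frac1k\sum_{t'<t}R_tR_{tt'}\cos(kY_t^0+\vartheta)\sin(kY_{t'}^0+\vartheta).
\]
Average $(X^{(1)})^2+2X^0X^{(2)}$ over $\vartheta$ and use Gaussian integration
by parts. This gives
\[
 \frac{M''(0)}2=\frac1{2k^2}\sum_tR_t^2
 +\sum_{t'<t}R_t\Bigl\{\frac{R_{t'}}{k^2}
   +R_{tt'}\Cov(X^0,Y_{t'}^0-Y_t^0)\Bigr\}e^{-k^2\sigma_{tt'}^2/2}.
\]
The covariance is $O(\sigma_{tt'})$. Pairs with $\Delta>T_1$ contribute
$O(e^{-ck^2})$ in total, because the responses are absolutely summable. For the
other pairs, \eqref{eq:varresponse} and $\sigma_{tt'}\ge c\Delta$ bound the
summand by
\[
 C\,|R_t|\,k^{-2}\,h_{[t']}\,e^{-ck^2\Delta^2}.
\]
Every time $u$ in the step containing $t'$ satisfies $|T_t-u|\lesssim\Delta$.
Therefore
\[
 \sum_{t'<t}h_{[t']}e^{-ck^2\Delta^2}\lesssim\int_\R e^{-c'k^2u^2}\,du\lesssim\frac1k ,
\]
and the whole off-diagonal sum is $O(k^{-3})$. By \eqref{eq:diagonal},
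\[
 M''(0)\ge\frac c{Nk^2}-\frac C{k^3}.
\]

\emph{Comparison with the target.}
Let $Z\sim\cN(0,1)$ and $U=k^{-2}\cos(kZ+\vartheta)$. The second moment of one
coordinate of the target is $1+\E[(Z^2-1)e^{-aU}]/\E e^{-aU}$. We have
$\E[Z^2-1]=0$, and both $\E[(Z^2-1)U]$ and $\E[(Z^2-1)U^2]$ are $O(e^{-k^2/4})$.
The phase average $M_*$ of this moment thus has $M_*''(0)=O(e^{-k^2/4})$.

Take $k=C'N$ with $C'$ large. Then $M''(0)-M_*''(0)\ge cN^{-3}$.
Lemma~\ref{lem:bernstein} gives a real amplitude $a$ for which
$|M(a)-M_*(a)|\ge cN^{-3}/\log^2(2N)$, and some phase has an error at least this
large. Summing over the coordinates proves the first bound. Both second moments
are $O(d)$, and $W_2$ is at least the difference of their square roots. This
proves the second bound.
\end{proof}

\begin{thebibliography}{CCLZ26b}
\small

\bibitem[ACZ26]{ACZ}
J.~M. Altschuler, S.~Chewi, and M.~S. Zhang.
Shifted composition IV: toward ballistic acceleration for log-concave sampling.
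\emph{STOC}, 2026.

\bibitem[CLW21]{CLW}
Y.~Cao, J.~Lu, and L.~Wang.
Complexity of randomized algorithms for underdamped Langevin dynamics.
\emph{Commun. Math. Sci.} 19 (2021), 1827--1853.

\bibitem[CCLZ26a]{CCLZa}
F.~Chen, S.~Chewi, J.~Lu, and M.~S. Zhang.
Sharp dimensional analysis of midpoint methods for Langevin sampling.
arXiv preprint, October 2026.

\bibitem[CCLZ26b]{CCLZb}
F.~Chen, S.~Chewi, J.~Lu, and M.~S. Zhang.
Smoothed Picard Hamiltonian Monte Carlo. arXiv:2609.06906, 2026.

\bibitem[CCBJ18]{CCBJ}
X.~Cheng, N.~S. Chatterji, P.~L. Bartlett, and M.~I. Jordan.
Underdamped Langevin MCMC: a non-asymptotic analysis. \emph{COLT}, 2018.

\bibitem[Che+21]{MALA}
S.~Chewi, C.~Lu, K.~Ahn, X.~Cheng, T.~Le Gouic, and P.~Rigollet.
Optimal dimension dependence of the Metropolis-adjusted Langevin algorithm.
\emph{COLT}, 2021.

\bibitem[FLO21]{FLO}
J.~Foster, T.~Lyons, and H.~Oberhauser.
The shifted ODE method for underdamped Langevin MCMC. arXiv:2101.03446, 2021.

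\bibitem[GLPS88]{GLPS}
F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis.
Regularity of the moments of the solution of a transport equation.
\emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem[Goz09]{Goz}
N.~Gozlan.
A characterization of dimension free concentration in terms of transportation
inequalities. \emph{Ann. Probab.} 37 (2009), 2480--2498.

\bibitem[GW12]{GW}
A.~Guillin and F.-Y. Wang.
Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and
Harnack inequality. \emph{J. Differential Equations} 253 (2012), 20--40.

\bibitem[Guo+26]{Guo}
W.~Guo, B.~Yuan, Y.~He, J.~Liang, M.~Tao, and Y.~Chen.
Subpolynomial-query proximal sampling beyond log-concavity.
arXiv:2611.03442, 2026.

\bibitem[HNW93]{HNW}
E.~Hairer, S.~P. N{\o}rsett, and G.~Wanner.
\emph{Solving Ordinary Differential Equations I}. Second edition, Springer, 1993.

\bibitem[Hor91]{Hor}
A.~M. Horowitz.
A generalized guided Monte Carlo algorithm.
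\emph{Phys. Lett. B} 268 (1991), 247--252.

\bibitem[LWME19]{LWME}
X.~Li, Y.~Wu, L.~Mackey, and M.~A. Erdogdu.
Stochastic Runge--Kutta accelerates Langevin Monte Carlo and beyond.
\emph{NeurIPS}, 2019.

\bibitem[Ope26]{OAI}
OpenAI.
Subpolynomial query complexity for well-conditioned log-concave sampling.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[PW26]{PW}
F.~Pedrotti and P.~A. Whalley.
Wasserstein mixing time of the unadjusted Langevin algorithm.
arXiv:2608.02430, 2026.

\bibitem[SL19]{SL}
R.~Shen and Y.~T. Lee.
The randomized midpoint method for log-concave sampling. \emph{NeurIPS}, 2019.

\bibitem[SN26]{SN}
R.~Srinivasan and D.~Nagaraj.
Poisson midpoint method for log concave sampling: beyond the strong error lower
bounds. \emph{ICLR}, 2026.

\bibitem[Wib18]{Wib}
A.~Wibisono.
Sampling as optimization in the space of measures: the Langevin dynamics as a
composite optimization problem. \emph{COLT}, 2018.

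\bibitem[YZ26]{YZ}
X.~Ye and Z.~Zhang.
Semigroup Hessian estimates for underdamped Langevin dynamics.
arXiv:2611.26930, 2026.

\bibitem[ZS26]{ZS}
H.~Zhou and T.~Suzuki.
Towards the query complexity of sampling under strong log-concavity and
log-Sobolev inequalities. arXiv:2611.05813, 2026.

\end{thebibliography}

\end{document}
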